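\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\I{\mathrm{I}}
\def\C{\mathrm{C}}
\def\sc{\mathcal{R}}
\def\T{\mathcal{T}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\tr{\operatorname{tr}}
\def\diam{\operatorname{diam}}

\begin{document}

\title[Expanding solitons and asymptotically PIC manifolds]{Expanding Ricci solitons coming out of the cones at infinity of asymptotically PIC manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Lee and Peachey proved that the cones at infinity of a weakly PIC1 manifold with Euclidean volume growth are resolved by expanding gradient Ricci solitons. We relax PIC1 to non-negative isotropic and Ricci curvature, required only on average near infinity, together with a lower PIC1 bound $-\Lambda r^{-2}$ with arbitrary $\Lambda$. The soliton lives on a finite quotient of $\R^n$, and no regularity of the link is assumed. In dimension four the condition on isotropic curvature is not needed.
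\end{abstract}

\maketitle

\section{Introduction}

By Cheeger--Colding \cite{CC96}, every blow-down of a complete manifold with $\Ric\geq0$ and Euclidean volume growth is a metric cone $(C(X),d_c,o)$. We ask when such a cone is the initial datum of a self-similar Ricci flow. Throughout, the link $X$ is a compact length space, and a \emph{metric cone at infinity} of $(M,g_0)$ is a cone which is the pointed Gromov--Hausdorff limit of $(M,R_i^{-2}g_0,x_0)$ for some $R_i\to\infty$. An \emph{expanding gradient Ricci soliton} is a complete $(N,g,f)$ with $\nabla^2f=\Ric+\frac12g$.

Schulze--Simon \cite{SS} resolved the cones at infinity of non-collapsed manifolds with non-negative curvature operator by such solitons. Building on Deruelle--Schulze--Simon \cite{DSS24}, Chan--Lee--Peachey \cite[Theorem 1.3]{CLP} did so under the weakly PIC1 condition; see \cite{DHP} for a four-dimensional variant. For smooth links, solitons were constructed by Deruelle \cite{De} when $\Rm\geq1$, by Chan--Lavoyer--Lee \cite{CLL} when $\Rm-\I$ is weakly PIC2, and by Bamler--Chen \cite{BC} over three-dimensional spherical space forms with scalar curvature at least $6$. Flower--Lee--Schulze \cite{FLS} proved uniqueness under non-negative sectional curvature. In general, a flow coming out of a cone need not be self-similar \cite{DOS}.

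We pass from PIC1 to the weaker condition PIC, and we make no assumption on any compact set. Our convention is that $R_{ijij}$ is a sectional curvature and that $\I$ is the curvature tensor of the unit sphere.

\begin{defn}
Consider, for all orthonormal four-frames, the inequality
\begin{equation}\label{pic}
R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}\geq0 .
\end{equation}
An algebraic curvature tensor $R$ lies in $\C_{PIC}$ if \eqref{pic} holds for $\lambda=\mu=1$, in $\C_{PIC1}$ if it holds for $\mu=1$ and all $\lambda\in[0,1]$, and in $\C_{PIC2}$ if it holds for all $\lambda,\mu\in[0,1]$. In dimension three the last two cones are defined by $\Ric\geq0$ and $\sec\geq0$. We write $\ell_0\leq\ell_1\leq\ell_2$ for the least $\ell\geq0$ such that $R+\ell\,\I$ lies in $\C_{PIC}$, $\C_{PIC1}$, $\C_{PIC2}$ respectively, and $\Ric_-$ for the negative part of the lowest Ricci eigenvalue.
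\end{defn}

\begin{thm}\label{main}
Let $(M^n,g_0)$, $n\geq4$, be complete and non-compact. Put $r=d_{g_0}(x_0,\cdot)$ and $A_R=\{R\leq r\leq2R\}$. Suppose that
\begin{enumerate}
\item[(A)] $\liminf_{R\to\infty}R^{-n}\Vol(A_R)>0$;
\item[(B)] $\ell_1\leq\Lambda r^{-2}$ outside a compact set, for some $\Lambda<\infty$;
\item[(C)] $R^{2-n}\int_{A_R}(\Ric_-+\ell_0)\,d\mu\to0$ as $R\to\infty$, where $\ell_0$ may be omitted if $n=4$.
\end{enumerate}
Let $C(X)$ be a metric cone at infinity of $M$. Then $X$ is homeomorphic to a spherical space form. Let $Y$ be its universal cover and $\Gamma=\pi_1(X)$. There exist a complete Ricci flow $g(t)$, $t>0$, on a manifold $N$ diffeomorphic to $\R^n$, a smooth function $u$ on $N\times(0,\infty)$, a proper continuous surjection $\Psi:N\to C(Y)$ and $\a>0$ such that
\begin{enumerate}
\item[(a)] $\Rm(g(t))\in\C_{PIC}$;
\item[(b)] $|\Rm(g(t))|\leq\a t^{-1}$;
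\item[(c)] $\Psi$ is a homeomorphism over $C(Y)\setminus\{o\}$;
\item[(d)] $d_{g(t)}(x,y)\to d_c(\Psi(x),\Psi(y))$ locally uniformly as $t\downarrow0$;
\item[(e)] $0\leq u(\cdot,t)-\frac14d_c^2(o,\Psi(\cdot))\leq\a t$;
\item[(f)] $2t\,\Ric(g(t))+g(t)-2\nabla^2u=0$;
\item[(g)] $\Gamma$ acts on $N$ preserving $g(t)$ and $u$, and $\Psi$ is equivariant.
\end{enumerate}
Thus $N/\Gamma$ is an expanding gradient soliton orbifold coming out of $C(X)$.

If (C) holds with $\ell_1$ in place of $\Ric_-+\ell_0$, then one can also arrange that $\Rm(g(t))\in\C_{PIC2}$, that $\Psi$ is a homeomorphism, and that the convergence in (d) is uniform.
\end{thm}

In the setting of \cite{CLP} we have $\ell_0=\ell_1=\Ric_-=0$, and $\Gamma$ is trivial because $C(X)$ is then a topological manifold \cite{Lai}. The following special case of Theorem~\ref{main} is immediate from \cite{CC96}.

\begin{cor}\label{cor}
Let $(M^n,g_0)$ be complete with $\Ric\geq0$, Euclidean volume growth and $\Rm+\Lambda r^{-2}\I\in\C_{PIC1}$ outside a compact set. If $n=4$, or if $n\geq5$ and $M$ is weakly PIC outside a compact set, then every tangent cone at infinity of $M$ is resolved by a weakly PIC expanding gradient soliton on a finite quotient of $\R^n$.
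\end{cor}

For example, this applies to all the tangent cones of Perelman's four-manifold \cite{Pe}. The class of cones in Theorem~\ref{main} is strictly larger than in \cite{CLP}. Indeed, the cone over a Berger sphere with $\Ric>2$ and some negative sectional curvature can be capped off so that (A)--(C) hold, while the last assertion of the theorem shows that it is not a cone at infinity of any non-collapsed weakly PIC1 manifold.

\begin{rem}
Two questions remain open. We have not removed (B) from Corollary~\ref{cor}. It is used only to smooth the link, and Theorem~\ref{rough} does not need it. Also, in the PIC case we do not show that the compact set $\Psi^{-1}(o)$ is a single point.
\end{rem}

Under our hypotheses there is no control on a Ricci flow starting from $M$, so we cannot blow down such a flow as in \cite{SS,CLP}. Instead we flow only an annulus. The obstruction tensor of \cite{DSS24,CLP} is shown to be very small there. This gives convex hypersurfaces approximating $X$, an idea which goes back to Kapovitch \cite{Ka}, and from them we obtain smooth links with $\Rm-\I\in\C_{PIC1}$. Their cones are weakly PIC (compare \cite{CX} for $n=4$). As in \cite{De}, we join each link to the round sphere by Ricci flow. We then build this path into a single PIC metric on $\R^n$, very slowly in $\log r$, and prove that its Ricci flow stays almost self-similar for all time. Finally we bound the resulting solitons in terms of the volume of the link alone.

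Section 2 collects known results. Section 3 treats the obstruction tensor, and Section 4 smooths the link. Solitons over smooth links are constructed in Section 5, and Theorem~\ref{main} is proved in Section 6.

\section{Preliminaries on Ricci flow smoothing}

We write $\Box=\partial_t-\Delta_{g(t)}$ and $\sc$ for the scalar curvature, and $d_t$, $B_t$, $d\mu_t$ for the distance, balls and measure of $g(t)$. Differential inequalities for Lipschitz functions hold in the barrier sense, and hence in the sense of distributions.

We refer to \cite{Bbook} for the following facts. The three cones above are preserved by Hamilton's ODE. A tensor $R$ lies in $\C_{PIC1}$, or in its interior, exactly when $R\times\R$ lies in $\C_{PIC}$, or in its interior. A tensor in $\C_{PIC}$ with zero scalar curvature has zero Weyl part. Consequently
\begin{equation}\label{norm}
|R|\leq C_n|\Ric|\quad\text{on }\C_{PIC}.
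\end{equation}
In particular $|R|\leq C_n\sc$ if $R\in\C_{PIC}$ and $\Ric\geq0$, and so $|R|\leq C_n\sc+C_n'\ell_1$ for every $R$.

For a unit vector $\nu$, let $R^\top$ be the restriction of $R$ to $\nu^\perp$, and put $R(\nu)=R(\nu,\cdot,\cdot,\cdot)$.

\begin{lma}\label{alg}
For $n\geq4$ we have $\ell_1(R^\top)\leq\ell_1(R)$ and
\[
\ell_1(R^\top)+\Ric_-\leq C_n\big(\ell_0(R)+|R(\nu)|\big),\qquad \ell_2(R)\leq C_n\big(\ell_1(R)+|R(\nu)|\big).
\]
If $n=4$, then also $\ell_1(R^\top)\leq C(\Ric_-+|R(\nu)|)$.
\end{lma}
\begin{proof}
The first inequality is clear. All the quantities are Lipschitz in $R$, so for the others we may assume $R=R^\top\times\R$. Take a frame in $\nu^\perp$. Replacing $e_4$ by $\lambda e_4+\sqrt{1-\lambda^2}\,\nu$ turns the PIC expression for $R$ into the PIC1 expression for $R^\top$. Replacing $e_2$ by $\mu e_2+\sqrt{1-\mu^2}\,\nu$ turns the PIC1 expression into the PIC2 expression. When $n=4$, use $\lambda=0$ and $\lambda=\mu=0$ respectively. Finally, $\Ric\geq0$ and PIC2 pass from $R^\top$ to $R^\top\times\R$.
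\end{proof}

\begin{thm}[\cite{ST,BCW,Lai,Ho}]\label{local}
Given $n\geq3$ and $\Lambda,v,\delta>0$ there are $\tau,C>0$ with the following property. Let $U$ be a bounded open subset of a complete manifold $(M^n,g)$. Suppose that $\ell_1\leq\Lambda$ and $\Vol B(x,\delta)\geq v$ at all points $x$ within distance $4\delta$ of $U$. Then there is a Ricci flow on $U\times[0,\tau]$ starting from $g$ with
\[
|\Rm|\leq Ct^{-1},\qquad\ell_1\leq C,
\]
and $\Vol_tB_t(x,s)\geq s^n/C$ whenever $B_0(x,\delta)\subset U$ and $s\leq\delta/C$.
\end{thm}

In \cite[Theorem 1.1]{Lai} the set $U$ is a ball. The construction, by conformal completion of inner parallel sets and local a priori estimates, applies to any open set, as in \cite{Ho}. We also use the following results.

\begin{enumerate}
\item[(P1)] \cite[\S3]{ST} If $|\Rm|\leq C/t$, then $d_t\geq d_s-C'\sqrt t$ for $s\leq t$. This holds locally, in the form of an inclusion of balls. If the flow is complete and $\Ric\geq-C$ as well, then $d_t$ converges locally uniformly as $t\downarrow0$ to a metric inducing the manifold topology.
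\item[(P2)] \cite[Proposition 2.2]{BCW} For $k=1,2$ we have $\Box\ell_k\leq\sc\ell_k+C_n\ell_k^2$.
\item[(P3)] \cite{BCW,Lai} A complete weakly PIC1 flow on $(0,T)$ with $\sup t|\Rm|<\infty$ and asymptotic volume ratio at least $v>0$ satisfies $|\Rm|\leq\a(n,v)/t$.
\item[(P4)] \cite{Lu} There is $\eta(n,v)>0$ with the following property. If a complete flow with bounded curvature has $|\Rm|\leq s^{-2}$ on $B_0(x,s)$ at time $0$ and $\Vol_0B_0(x,s)\geq vs^n$, then $|\Rm|(x,t)\leq(\eta s)^{-2}$ for $t\leq(\eta s)^2$.
\item[(P5)] \cite{Co,CC97} Under a lower Ricci bound, the volume of balls in $n$-manifolds is uniformly continuous in the Gromov--Hausdorff distance. In a non-collapsed limit the volume measures converge to $\mathcal H^n$.
\item[(P6)] \cite{CJN} In a bounded non-collapsed region with Ricci curvature bounded below, and for fixed $\delta>0$, the set
\[
E_\rho=\{x:\Vol B(x,\rho)<(1-\delta)\omega_n\rho^n\}
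\]
has a $\rho$-neighbourhood of volume at most $C\rho^2$ for small $\rho$.
\end{enumerate}
As usual, results from Cheeger--Colding theory are applied locally, with the Ricci bound assumed on a somewhat larger region.

The next lemma replaces the convexity of the soliton potential, which we do not have.

\begin{lma}\label{depth}
Let $(N^n,g)$ be complete with $\Ric\geq-A$. Suppose $|f|\leq A$ and $\Delta f\geq1$ on a compact domain $D$. Then each $x\in D$ is within distance $C(n,A)$ of $\partial D$.
\end{lma}
\begin{proof}
The function $\psi=(1+d^2(x,\cdot))^{1/2}$ satisfies $\Delta\psi\leq C_1(n,A)$. So $f-\psi/(2C_1)$ attains its maximum over $D$ at some $y\in\partial D$, and $\psi(y)\leq1+4AC_1$.
\end{proof}

\section{Soliton obstruction tensor}

Let $\Box u=-\frac n2$ along a Ricci flow. Following \cite{DSS24}, set
\[
\T=\nabla^2u-\tfrac12g-t\Ric,\qquad v=|\nabla u|^2-u+t^2\sc+2t\tr\T .
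\]
The function $v$ is essentially the expander entropy integrand of \cite{FIN}. For a symmetric $2$-tensor $h$ put $\Rm(h,h)=R_{ikjl}h_{ij}h_{kl}$. Both $\nabla^2u$ and $\frac12g+t\Ric$ solve the Lichnerowicz heat equation, so $\T$ does too. Every solution $h$ of that equation satisfies
\begin{equation}\label{lich}
\Box|h|^2=-2|\nabla h|^2+4\Rm(h,h).
\end{equation}
Direct computation, as in \cite{DSS24}, gives
\begin{equation}\label{ids}
\partial_tu=t\sc+\tr\T,\qquad\Box v=-2|\T|^2,
\end{equation}
and the Ricci identity gives
\begin{equation}\label{radial}
|\Rm(\nabla u,\cdot,\cdot,\cdot)|\leq2t|\nabla\Ric|+2|\nabla\T| .
\end{equation}

On $\C_{PIC1}$ one has $2\Rm(h,h)\leq\sc|h|^2$, an inequality of Zhao--Zhu; see \cite[Proposition 2.1]{CLL}. Applied to $\Rm+\ell_1\I$, it yields
\begin{equation}\label{Tsub}
\Box|\T|\leq(\sc+C_n\ell_1)|\T| .
\end{equation}

We also need a version of \cite[Theorem 2.2]{CLL} under PIC. For $n\geq6$ it follows as there from the weighted Hardy inequality of \cite{MW}. For $n=4,5$ we add an integration by parts of Koiso type. For $n=4$ we also use the scalar curvature as a barrier, in the spirit of \cite{AC}.

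\begin{prop}\label{stab}
Let $(N^n,g,f)$, $n\geq4$, be a weakly PIC expanding gradient soliton. For every compactly supported symmetric $2$-tensor $h$,
\[
\int\big(|\nabla h|^2-2\Rm(h,h)\big)e^fd\mu\geq\int|h|^2e^fd\mu .
\]
\end{prop}
\begin{proof}
All integrals are taken against $e^fd\mu$. Put $H=\tr h$ and
\[
Z=8\langle\Ric,h^2\rangle-4\Rm(h,h)-4H\langle\Ric,h\rangle+\sc H^2 .
\]

\emph{Integration by parts.} For a tensor $T_{kij}$ symmetric in $i,j$, let $y_j=T_{iij}$ and $z_k=T_{kii}$. Take $T_{kij}=\nabla_kh_{ij}+f_kh_{ij}$. The formal adjoint of $\nabla_k+f_k$ is $-\nabla_k$, so commuting derivatives gives
\begin{align*}
\textstyle\int|T|^2&=\textstyle\int|\nabla h|^2-\Delta f\,|h|^2,\\
\textstyle\int T_{kij}T_{ikj}&=\textstyle\int|\operatorname{div}h|^2-\langle\nabla^2f+\Ric,h^2\rangle+\Rm(h,h),\\
\textstyle\int\langle y,z\rangle&=\textstyle\int\langle\operatorname{div}h,\nabla H\rangle-H\langle\nabla^2f,h\rangle,\\
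\textstyle\int|z|^2&=\textstyle\int|\nabla H|^2-\Delta f\,H^2 .
\end{align*}
The first identity gives
\begin{equation}\label{hardy}
\textstyle\int|\nabla h|^2\geq\int(\sc+\frac n2)|h|^2 .
\end{equation}
Let $P_\theta=\theta|T|^2-\frac23\big(T_{kij}T_{ikj}-\langle y,z\rangle+\frac14|z|^2\big)$. Combining the four identities,
\begin{equation}\label{koiso}
\begin{split}
\textstyle\theta\int|\nabla h|^2=\int\Big(&P_\theta+\tfrac16|2\operatorname{div}h-\nabla H|^2+\theta\sc|h|^2-\tfrac16Z\\
&+\big(\tfrac{\theta n}2-\tfrac13\big)|h|^2-\tfrac{n-4}{12}H^2\Big).
\end{split}
\end{equation}
By Cauchy--Schwarz,
\[
|T|^2-T_{kij}T_{ikj}=\tfrac12|T_{kij}-T_{ikj}|^2\geq\tfrac1{n-1}|y-z|^2 .
\]
For $n=4$ this gives $P_{2/3}\geq\frac1{18}|2y+z|^2\geq0$. For $n=5$ it gives $3P_1\geq|T|^2+\frac12|y|^2+\langle y,z\rangle$. Projecting $T$ orthogonally onto its trace parts, we have $|T|^2\geq\frac15|z|^2+\frac5{14}|y-\frac15z|^2$ when $n=5$. Hence $P_1\geq\frac1{14}|2y+z|^2\geq0$.

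\emph{Algebra.} Diagonalise $h$, with eigenvalues $\lambda_i$, and let $K_{ij}=R_{ijij}$. For a pair $i<j$ let $d=\lambda_i-\lambda_j$, and let $p$ and $q$ be the sum and the sum of squares of the other $m=n-2$ eigenvalues. Summing over $i<j$,
\[
\sc|h|^2-2\Rm(h,h)=2\sum K_{ij}(d^2+q),\qquad Z=\sum K_{ij}(6d^2+2p^2).
\]
For each unordered choice of two disjoint pairs $\{a,b\},\{c,e\}$ put
\[
\kappa=K_{ac}+K_{ae}+K_{bc}+K_{be},\qquad\sigma=\lambda_a+\lambda_b-\lambda_c-\lambda_e,
\]
and let $p',q'$ be the sum and the sum of squares of the other $n-4$ eigenvalues. PIC implies $\kappa\geq0$. Collecting the coefficient of each $K_{ij}$, we find
\begin{align*}
\sum\kappa\sigma^2&=\sum K_{ij}\big(m(m-1)d^2+2mq-2p^2\big),\\
\sum\kappa q'&=(m-1)(m-2)\sum K_{ij}\,q,\\
\sum\kappa p'^2&=(m-2)\sum K_{ij}\big(2q+(m-3)p^2\big).
\end{align*}

If $n\geq6$, then
\[
m(m-1)\sum K_{ij}(d^2+q)=\sum\kappa\Big(\sigma^2+\frac{(m-1)(m-4)q'+2p'^2}{(m-2)(m-3)}\Big)\geq0,
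\]
and \eqref{hardy} finishes the proof.

If $n=5$, then $\sc|h|^2-2\Rm(h,h)-\frac16Z=\sum\kappa(\frac16\sigma^2+\frac12q')\geq0$. Now use \eqref{koiso} with $\theta=1$ and $H^2\leq5|h|^2$.

If $n=4$, then $K_{ab}+K_{ce}=\frac12\sc-\kappa$ and $H^2+\sum\sigma^2=4|h|^2$. With $\circ$ denoting traceless parts, we also have $|H||h^\circ|\leq|h|^2$. Therefore
\begin{align*}
\tfrac16Z+2\Rm(h,h)&=\tfrac16\sc H^2+\tfrac13\sum(K_{ab}+K_{ce})\sigma^2+\tfrac23H\langle\Ric^\circ,h^\circ\rangle\\
&\leq\tfrac23\big(\sc+|\Ric^\circ|\big)|h|^2 .
\end{align*}
On the soliton, $\Delta\sc+\langle\nabla f,\nabla\sc\rangle=-\sc-2|\Ric|^2$. So either $\Ric\equiv0$ or $\sc>0$. In the latter case, multiply this identity by $|h|^2/\sc$, integrate, and use $|\Ric|^2\geq\sc|\Ric^\circ|$. In both cases
\[
\textstyle\int|\nabla h|^2\geq2\int|\Ric^\circ||h|^2 .
\]
Add one third of this inequality to \eqref{koiso} with $\theta=\frac23$.
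\end{proof}

\section{Smoothing the link by the heat flow}

In this section we prove the following.

\begin{prop}\label{link}
Under the hypotheses of Theorem~\ref{main} there is a Ricci flow $\gamma(s)$, $s\in(0,\tau]$, on a closed manifold $\Sigma^{n-1}$ with
\[
\Rm-\I\in\C_{PIC1},\qquad|\Rm|\leq C/s,\qquad\Vol\geq1/C,
\]
such that $(\Sigma,\lim_{s\downarrow0}d_{\gamma(s)})$ is isometric to $X$. If (C) holds for $\ell_1$, we can arrange $\Rm-\I\in\C_{PIC2}$.
\end{prop}

Let $g_i=R_i^{-2}g_0$ converge to $C(X)$. Put $r_i=d_{g_i}(x_0,\cdot)$ and $A(a,b)=\{a<r_i<b\}$. Constants are independent of $i$, and we pass to subsequences freely. On each fixed annulus, $\ell_1\leq C$ by (B). The annuli of $C(X)$ are connected, so (A) and volume comparison along chains of small balls show that $g_i$ is uniformly non-collapsed there.

\begin{lma}\label{initial}
There are smooth functions $w_i$ such that, on $A(\frac13,3)$,
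\[
|\nabla w_i|\leq C,\qquad\sup\big|w_i-\tfrac14r_i^2\big|\to0,\qquad\int\big|\nabla^2w_i-\tfrac12g_i\big|^2\to0 .
\]
\end{lma}
\begin{proof}
We adapt the argument of \cite{CC96}. Let $w_i$ minimise $J_i(w)=\int_{A(1/4,4)}(|\nabla w|^2+nw)$ with boundary values $\frac14r_i^2$, so that $\Delta w_i=\frac n2$. Both $r_i$ and $d(\cdot,\{r_i\geq5\})=5-r_i+o(1)$ have unit gradient almost everywhere and Laplacian at most $C$ on $A(\frac14,4)$. Using concave exponentials of these two functions as barriers, we get
\[
|w_i-\tfrac1{64}|\leq C(r_i-\tfrac14),\qquad|w_i-4|\leq C(4-r_i)+o(1).
\]
By the interior gradient estimate, $w_i$ converges uniformly to a function $w$ on the closed annulus of $C(X)$. It is locally Lipschitz inside and has boundary values $\frac14r^2$.

The limit measure $\mathcal H^n$ is homogeneous under dilations, so it has the form $r^{n-1}dr\otimes\mathfrak m$. On each ray, $\frac14r^2$ is the unique minimiser of $\int(|\partial_rw|^2+nw)r^{n-1}dr$ with these boundary values. By lower semicontinuity of the energy \cite{CC00},
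\[
\liminf J_i(w_i)\geq\int(|\partial_rw|^2+nw)\,d\mathcal H^n\geq\lim J_i(\tfrac14r_i^2).
\]
As $w_i$ is minimising, equality holds throughout. Hence $w=\frac14r^2$ and
\[
\int|\nabla(w_i-\tfrac14r_i^2)|^2=J_i(\tfrac14r_i^2)-J_i(w_i)\to0 .
\]
Thus $|\nabla w_i|^2-w_i\to0$ in $L^1$. Now integrate
\[
\tfrac12\Delta(|\nabla w_i|^2-w_i)=|\nabla^2w_i-\tfrac12g_i|^2+\Ric(\nabla w_i,\nabla w_i)
\]
against a cutoff function with bounded Laplacian \cite{CC96}, and use $\int\Ric_-\to0$.
\end{proof}

Theorem~\ref{local} gives flows $g_i(t)$ on $A(\frac14,4)\times[0,\tau]$. Solve $\Box u=-\frac n2$ on a smooth domain slightly smaller than $A(\frac13,3)$, with initial and boundary values $w_i$. From now on we shrink the annulus and $\tau$ finitely many times without comment, always keeping $A(\frac12,\frac52)$. The Shi and Bernstein estimates (see \cite[\S2]{DSS19} and \cite[Lemma 5.4]{CLP}) give
\begin{equation}\label{bern}
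|\nabla^k\Rm|\leq C_kt^{-1-k/2},\qquad|\nabla^{k+1}u|\leq C_kt^{-k/2},\qquad|u-w_i|\leq C\sqrt t .
\end{equation}

Given two nested annuli $A'\Subset A$, let $\sigma_t$ be the $g_i(t)$-distance to the complement of $A$. Since $\Ric\geq-C$, we have $(\partial_t+\Delta)\sigma_t\leq C$ wherever $\sigma_t$ is bounded away from zero. By (P1), a suitable non-decreasing function $\eta$ of $\sigma_t$ is supported in $A$, equals $1$ on $A'$ for short time, and satisfies $(\partial_t+\Delta)\eta\leq C$. So for $\varphi\geq0$,
\begin{equation}\label{cut}
\frac d{dt}\int\eta\varphi\,d\mu_t\leq\int\eta(\Box\varphi-\sc\varphi)\,d\mu_t+C\int_A\varphi\,d\mu_t .
\end{equation}

\begin{lma}\label{decay}
Let $s\geq0$. Suppose that $0\leq\varphi\leq Ct^{-1/2}$ and $\Box\varphi\leq(\sc+Ct^{-1/2})\varphi$ on $A\times(s,\tau]$, and that $\varphi$ is continuous up to time $s$. Then for each $k$ there are $C_k,\tau_k>0$ such that
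\[
\int_{A'}\varphi\,d\mu_t\leq C_k\Big(\int_A\varphi\,d\mu_s+t^k\Big)\qquad\text{for }s\leq t\leq\tau_k .
\]
\end{lma}
\begin{proof}
Interpolate $k+1$ nested annuli between $A=A_0$ and $A'$, and let $I_j(t)=\int_{A_j}\varphi\,d\mu_t$. By \eqref{cut} and Gr\"onwall's inequality, $I_{j+1}(t)\leq CI_0(s)+C\int_s^tI_j$. Iterate, starting from $I_0\leq Ct^{-1/2}$.
\end{proof}

The next estimate is related to the integral Ricci bounds of Jiang--Naber described in \cite{Na}.

\begin{lma}\label{L1}
On the annulus, $\int|\Rm|\,d\mu_t\leq Ct^{-1/4}$ and $\int|\nabla\Ric|\,d\mu_t\leq Ct^{-3/4}$.
\end{lma}
\begin{proof}
There is $\delta>0$ with the following property. If $\rho\leq\delta$ and $x$ is not in the set $E_\rho$ of (P6) for $g_i$, then $\sc\leq\frac1{4t}$ on $B_0(x,\delta\rho)\times(0,\delta^2\rho^2]$. If not, let $\delta\to0$ and rescale the violating times to $1$. By (P1), the time-one slices converge smoothly to a non-flat manifold with $\Ric\geq0$ at finite Gromov--Hausdorff distance from $\R^n$. This contradicts (P5).

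For such $x$ put $\xi=\chi(d_t(x,\cdot)/\delta\rho)$. Here $\chi$ is non-increasing, equals $1$ on $[0,\frac14]$, and equals $(\frac12-\cdot)_+^3$ near and beyond $\frac12$. Laplacian comparison gives $(\partial_t+\Delta)\xi\geq-C\rho^{-2}\xi$. By (P1), $\xi$ is supported in $B_0(x,\delta\rho)$ for $t\leq c\rho^2$. The function $\tilde\sc=\sc+C\geq1$ satisfies $\Box\tilde\sc\geq0$, so
\[
\frac d{dt}\int\xi\tilde\sc\,d\mu_t\geq-\Big(\frac C{\rho^2}+\frac1{4t}\Big)\int\xi\tilde\sc\,d\mu_t .
\]
Integrating from $t$ to $c\rho^2$, we obtain
\[
\int_{B_0(x,\delta\rho/8)}\tilde\sc\,d\mu_t\leq C\rho^{n-2}(\rho^2/t)^{1/4}.
\]
By (P6), $E_{2\rho}\setminus E_\rho$ is covered by $C\rho^{2-n}$ such balls, and the complement of $E_\delta$ by boundedly many with $\rho=\delta$. Sum over dyadic $\rho$ between $C\sqrt t$ and $\delta$. What remains has volume at most $Ct$, and $\tilde\sc\leq C/t$ there. Since $|\Rm|\leq C\tilde\sc$, the first estimate follows.

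The Ricci tensor solves a linear parabolic system, and the flow has bounded geometry at scale $\sqrt t$. Therefore
\[
|\nabla\Ric|(x,t)\leq Ct^{-(n+3)/2}\int_{t/2}^t\int_{B_t(x,\sqrt t)}|\Ric| .
\]
Integrating in $x$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{link}]
\emph{Step 1: the flow is almost a soliton.} By \eqref{Tsub} and \eqref{bern}, Lemma~\ref{decay} applies to $|\T|$ with $s=0$. Fix $k$ large in terms of $n$. By Lemma~\ref{initial} there are $t_i\to0$ such that $\int|\T|\,d\mu_t\leq Ct^k$ for $t\in[t_i,\tau]$. Interpolating with \eqref{bern}, we get for these $t$
\[
|\T|+|\nabla\T|\leq Ct,\qquad\text{and hence}\qquad(\tfrac12-Ct)g\leq\nabla^2u\leq Cg .
\]
Let $o(1)$ denote errors which vanish as $t\to0$ and $i\to\infty$ with $t\geq t_i$. For small fixed $s$,
\[
s|\nabla u|(x)+O(s^2)=\sup_{B_t(x,s)}u-u(x)=\tfrac12s\,r_i(x)+\tfrac14s^2+o(1).
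\]
So $|\nabla u|=\frac12r_i+o(1)$. Put $\nu=\nabla u/|\nabla u|$. By \eqref{radial} and Lemma~\ref{L1},
\begin{equation}\label{nu}
|\Rm(\nu)|\leq Ct^{-1/2},\qquad\int|\Rm(\nu)|\,d\mu_t\leq Ct^{1/4}.
\end{equation}

\emph{Step 2: the averaged condition persists.} Let $\varphi$ be $\ell_0$ or $\ell_1$, or $\Ric_-$ if $n=4$. Then $\varphi\leq C$, and we claim that $\Box\varphi\leq C(1+|\Rm|)$.

For $\ell_0$ and $\ell_1$, the tensor $\Rm+\varphi\I$ lies on the boundary of an invariant cone wherever $\varphi>0$. The reaction terms of $\Rm$ and $\Rm+\varphi\I$ differ by at most $C(1+|\Rm|)$, which proves the claim.

For $\Ric_-$, diagonalise $\Ric$, with $\Ric_{11}<0$ the lowest eigenvalue. Then $\Box\varphi\leq-2\sum_jK_{1j}\Ric_{jj}$. We have $K_{12}+K_{13}+K_{14}<0$, and the sum of any two of these terms is at least $-C$ because $\ell_1\leq C$. So $|K_{1j}|\leq C$, and the claim follows.

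By \eqref{cut} and Lemma~\ref{L1}, $\int\varphi\,d\mu_t\leq\int\varphi\,d\mu_0+Ct^{3/4}$. Take $\varphi=\Ric_-$ if $n=4$ and $\varphi=\ell_0$ otherwise. Then (C), \eqref{nu} and Lemma~\ref{alg} give
\begin{equation}\label{tang}
\ell_1(\Rm^\top)\leq C,\qquad\int\ell_1(\Rm^\top)\,d\mu_t=o(1).
\end{equation}

Suppose that (C) holds for $\ell_1$. The same argument shows that $\ell_2\leq Ct^{-1/2}$ on $[t_i,\tau]$ and that $\int\ell_2\,d\mu_{t_i}\to0$. By (P2), Lemma~\ref{decay} applies to $\ell_2$ with $s=t_i$. Interpolating as before, and replacing $t_i$ by a sequence tending to zero more slowly, we get $\ell_2\leq Ct$ on $[t_i,\tau]$.

\emph{Step 3: level sets.} Work at time $t_i$. By the co-area formula there is $c_i\in[1,2]$ such that the integral of $\ell_1(\Rm^\top)$ over the closed hypersurface $\Sigma_i=\{u=c_i^2/4\}$ tends to zero. Its second fundamental form $\nabla^2u/|\nabla u|$ is at least $c_i^{-1}-o(1)$. Let $\gamma_i$ be $c_i^{-2}$ times the induced metric. By the Gauss equation and \eqref{tang},
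\[
\ell_1(\Rm_{\gamma_i})\leq C,\qquad\int_{\Sigma_i}\ell_1(\Rm_{\gamma_i}-\I)\to0 .
\]
If (C) holds for $\ell_1$, then also $\sup\ell_2(\Rm_{\gamma_i}-\I)\to0$.

Since $|\nabla u|\geq1/C$ and $|\nabla^2u|\leq C$, the gradient flow of $u$ has bounded Jacobian. So the lower volume bound for the annulus gives $\Vol(\gamma_i)\geq1/C$. A short ambient geodesic of length $d$ with ends on $\Sigma_i$ stays within $Cd^2$ of $\Sigma_i$. Projecting it along the gradient flow gives a curve in $\Sigma_i$ of length at most $(1+Cd^2)d$. The same comparison between intrinsic and extrinsic distances holds for the spheres about $o$ in $C(X)$. Moreover, $\Sigma_i$ is $o(1)$-close to $\{r_i=c_i\}$, and locally $|d_{t_i}-d_0|=o(1)$. Comparing chains with small fixed step, we see that $\Sigma_i$ is connected and that $(\Sigma_i,\gamma_i)\to X$ in the Gromov--Hausdorff sense.

\emph{Step 4: flowing the level sets.} Apply Theorem~\ref{local} to the closed manifolds $(\Sigma_i,\gamma_i)$. By Hamilton's compactness theorem and (P1), the flows converge to a flow $(\Sigma,\gamma(s))$ coming out of $X$, with the stated curvature and volume bounds.

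Along the flow from $\gamma_i$, let $\varphi=\ell_1(\Rm-\I)\leq C$. We claim that $\Box\varphi\leq(\sc+C)\varphi$. Where $\varphi>1$ we have $\varphi=1+\ell_1$, and the claim follows from (P2). Where $0<\varphi\leq1$, write $\Rm=R'+\kappa\I$ with $R'\in\partial\C_{PIC1}$ and $\kappa=1-\varphi\geq0$. By \cite[Lemma 2.1]{BW}, the reaction term $Q(R)=R^2+R^\#$ satisfies
\[
Q(\Rm)=Q(R')+2\kappa\,\Ric(R')\wedge\mathrm{id}+(n-2)\kappa^2\I .
\]
The last two terms are non-negative operators, so $\Box\varphi\leq0$ there.

Consequently $\int\varphi\,d\mu_s\leq C\int\varphi\,d\mu_0\to0$, and so $\Rm_{\gamma(s)}-\I\in\C_{PIC1}$. The same formula shows that the condition $\Rm-\kappa\I\in\C_{PIC2}$ is preserved for each constant $\kappa\geq0$. This gives the last assertion.
\end{proof}

\section{Expanding solitons over smooth links}

\begin{prop}\label{smooth}
Let $(\Sigma^{n-1},\gamma)$, $n\geq4$, be closed and simply connected, with $\Rm_\gamma-\I$ in the interior of $\C_{PIC1}$. Let $\Gamma$ be a finite group acting on it isometrically. Then there are $(N,g(t),u,\Psi)$ satisfying (a), (c), (f) and (g) of Theorem~\ref{main} with $Y=\Sigma$, and with $N$ diffeomorphic to $\R^n$. Writing $r=d_c(o,\Psi(\cdot))$, we have
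\begin{equation}\label{sol}
|\Rm|\leq C_n\sc,\qquad|\nabla u|^2+t^2\sc=u,\qquad\partial_tu=t\sc,\qquad|\Rm|\leq\frac{C_\gamma}{r^2+t}.
\end{equation}
On $\{r>0\}$ the map $\Psi$ is a diffeomorphism, and the flow and $u$ extend smoothly to $t=0$ as the cone metric and $\frac14r^2$.
\end{prop}
\begin{proof}
\emph{Step 1: the initial metrics.} By \cite{Ha,Br}, the normalised Ricci flow joins $\gamma$ to a round metric through $\Gamma$-invariant strictly PIC1 metrics. Use the round metric to identify $\Sigma$ with $\mathbb S^{n-1}$. After scaling this path down, we obtain a smooth $\Gamma$-invariant family $\gamma_\sigma$, $\sigma\in\R$, with the following properties.
\begin{itemize}
\item For $\sigma\leq1$, $\gamma_\sigma=c(\sigma)^2g_{\mathbb S^{n-1}}$, where $c$ is positive and concave, and $c=1$ on $(-\infty,0]$.
\item For $\sigma\geq1$, $\Rm_{\gamma_\sigma}-\I$ lies in the interior of $\C_{PIC1}$.
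\item For $\sigma\geq2$, $\gamma_\sigma=\gamma$.
\end{itemize}
On $\R^n$ put
\[
g_\e=dr^2+r^2\gamma_{\e\log r}.
\]
Below, $\e$ is small and the constants are independent of $\e$. The metrics $g_\e$ are flat near $0$ and uniformly equivalent to the Euclidean metric, and $|\nabla^k\Rm|\leq C_kr^{-2-k}$.

Where $\e\log r\leq1$, the warping function $r\,c(\e\log r)$ is concave with slope in $(0,1]$, so the curvature operator is non-negative. Elsewhere $r^2\Rm$ is $O(\e)$-close to $(\Rm_{\gamma_\sigma}-\I)\times\R$, which is strictly PIC and has $\Ric\geq0$. Thus $g_\e$ is weakly PIC and satisfies $|\Rm|\leq C_n\sc$.

Let $g(t)$, $t\in[0,T_{\max})$, be the maximal complete flow from $g_\e$ with curvature bounded on compact time intervals. It is $\Gamma$-invariant and weakly PIC. By \eqref{norm}, $\Box(C_n\sc-|\Rm|)\geq0$ if $C_n$ is chosen large, so the bound $|\Rm|\leq C_n\sc$ persists. By (P4) there is $L$ such that
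\begin{equation}\label{outer}
|\Rm|\leq Cr^{-2}\quad\text{on }\{r\geq L\sqrt t\},
\end{equation}
with the corresponding derivative bounds.

Let $u$ solve $\Box u=-\frac n2$ with $u(\cdot,0)=\frac14r^2$, where $u-\frac14r^2$ and its derivatives are bounded on compact time intervals. At $t=0$ we have $v=0$ and $|\T|<C_0\e$. By \eqref{ids} and the maximum principle, $v\leq0$.

\emph{Step 2: a priori estimates.} Suppose that $|\T|\leq\sqrt\e$ on $[0,T]$. By \eqref{ids}, $u\geq\frac14r^2-t$ everywhere. By \eqref{outer}, $u\leq\frac14r^2+Ct$ on $\{r\geq L\sqrt t\}$. Since $\Delta u=\frac n2+t\sc+\tr\T\geq1$, it follows that $u\leq Ct$ on $\{r\leq L\sqrt t\}$. The inequality $v\leq0$ gives $|\nabla u|^2+t^2\sc\leq u+t$. Hence
\begin{equation}\label{apriori}
|\Rm|\leq\frac C{r^2+t},\qquad|u-\tfrac14r^2|\leq Ct,\qquad\diam_t\{r\leq L\sqrt t\}\leq C\sqrt t .
\end{equation}
For the last estimate, apply Lemma~\ref{depth} to $f=u/t$ and the metric $g(t)/t$, and note that $g(t)\leq Cg_\e$ on $\{r=L\sqrt t\}$.

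We have $t\Box f=-f-\frac n2$ and $t|\nabla f|^2\leq f+1$. So there are constants $K$ and $A\geq4K$ such that, on $\{f\geq A\}$,
\[
t\Box|\T|\leq\frac Kf|\T|,\qquad t\Box e^{-3f/4}\geq\frac Kfe^{-3f/4},\qquad t\Box\frac1f\geq\frac1{2f}.
\]
Therefore
\[
\Phi=\sqrt\e\,e^{3(A-f)/4}+C_0\e(1+4K/f)
\]
is a supersolution of the first inequality. It dominates $|\T|$ on $\{f=A\}$ and for small $t$. The coefficient $K/(tf)=K/u$ is bounded on $\{f\geq A\}$ for $t$ bounded away from $0$, so the maximum principle applies. We conclude that on $\R^n\times(0,T]$
\begin{equation}\label{gauss}
|\T|\leq C\sqrt\e\,e^{-3f/4}+C\e .
\end{equation}

\emph{Step 3: for small $\e$, $|\T|<\sqrt\e$ at all times.} Otherwise, along a sequence $\e\to0$ there is a first time $T_\e$ at which $\sup|\T|=\sqrt\e$. Rescale parabolically so that $T_\e=1$, and choose base points with $r=L$. The flows are uniformly non-collapsed at these points. By \eqref{apriori} they converge to a complete weakly PIC flow on $(0,1]$, and $u$ converges to a function for which $\T=0$ and $v\leq0$.

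The tensors $\T/\sqrt\e$ converge to a solution $h$ of the Lichnerowicz heat equation with $|h|\leq Ce^{-3f/4}$. By \eqref{gauss} and \eqref{apriori}, the points where $|\T|\geq\frac12\sqrt\e$ at time $1$ stay at bounded distance from the base points. So $h(1)\neq0$.

Interior estimates give $|\nabla h|\leq Ct^{-1/2}e^{-2f/3}$. Before passing to the limit we have $d\mu_t\leq d\mu_0$ and $f\geq r^2/4t-C$, so in the limit $\int e^{-f/4}d\mu_t\leq Ct^{n/2}$. Hence
\[
E(t):=\int|h|^2e^fd\mu_t\leq Ct^{n/2}.
\]
These bounds also justify integration by parts, and allow us to apply Proposition~\ref{stab} to $h$ on the soliton $g(t)/t$. Since $\T=0$,
\[
\partial_tf+\Delta f+|\nabla f|^2-\sc=\frac n{2t}+\frac v{t^2}\leq\frac n{2t}.
\]
So by \eqref{lich},
\[
E'\leq\frac n{2t}E-2\int\big(|\nabla h|^2-2\Rm(h,h)\big)e^fd\mu_t\leq\Big(\frac n2-2\Big)\frac Et .
\]
Thus $E(1)\leq t^{2-n/2}E(t)\leq Ct^2$ for all $t\in(0,1]$. This contradicts $h(1)\neq0$.

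\emph{Step 4: the limit.} By Step 3 and \eqref{apriori}, $T_{\max}=\infty$ and \eqref{apriori} holds for all time. Choose $T_\e$ with $\e\log T_\e\to\infty$, rescale by $T_\e$, and let $\e\to0$. We obtain a complete $\Gamma$-invariant flow $(N,g(t))$, $t>0$, and a function $u$ with $\T=0$.

The rescaled initial metrics equal the cone metric on $\{r\geq o(1)\}$. By \eqref{apriori} the flows converge smoothly on $\{r>0\}$ up to time zero, and this region embeds in $N$. The balls $\{r\leq L\}$ have bounded diameter at time $1$. So $N$ is the union of a compact domain diffeomorphic to a ball and the region $\{r\geq L\}$, and hence is diffeomorphic to $\R^n$. Let $\Psi$ be the identity on $\{r>0\}$ and map the complement to $o$.

Since $\T=0$, the function $v$ is constant in space by the usual soliton identity, and then constant in time by \eqref{ids}. It vanishes on $\{r>0\}$ at $t=0$, so $v\equiv0$. This proves \eqref{sol}.
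\end{proof}

\section{Ricci flows out of metric cones}

The constant $C_\gamma$ in \eqref{sol} degenerates as the link becomes singular. We replace it by a uniform one, using a continuity argument in the style of \cite{ST}.

\begin{prop}\label{uniform}
In Proposition~\ref{smooth}, suppose $\Vol(\gamma)\geq v_0>0$, and put $d_0(x,y)=d_c(\Psi(x),\Psi(y))$. There are $C,L$ depending only on $n,v_0$ such that
\begin{enumerate}
\item[(i)] $|\Rm|\leq C/t$ and $0\leq u-\frac14r^2\leq Ct$;
\item[(ii)] $\Ric\geq-Ct^{-1/2}r^{-1}$ on $\{r\geq L\sqrt t\}$;
\item[(iii)] $d_0-C\sqrt t\leq d_t\leq(1+C\sqrt t/\lambda)\,d_0+C\lambda$ for all $\lambda\geq L\sqrt t$;
\item[(iv)] $\Vol_tB_t(x,\sqrt t)\geq t^{n/2}/C$ on $\{r\geq L\sqrt t\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\a_0=\a_0(n,v_0)$, to be chosen below, and set
\[
\rho=\sup\{r(x)/\sqrt t:\ t|\Rm|(x,t)\geq\a_0\},
\]
with $\rho=0$ if the set is empty. By \eqref{sol}, $\rho$ is finite. Until $\a_0$ has been chosen, constants may depend on it unless we say otherwise.

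On $\{r\geq(\rho+C)\sqrt t\}$, (P1) and Shi's estimates give $|\nabla\Rm|\leq Ct^{-3/2}$. In this region \eqref{sol} gives $0\leq u-\frac14r^2\leq Ct$ and $|\nabla u|\geq r/4$. By \eqref{radial} and Lemma~\ref{alg}, in this region
\begin{equation}\label{ric}
\Ric\geq-Ct^{-1/2}r^{-1},\qquad\text{so}\qquad g(t)\leq e^{C\sqrt t/r}g(s)\quad\text{for }0\leq s\leq t .
\end{equation}

Away from the vertex the cone has $\Ric\geq0$, and its balls of radius at most $r/2$ have volume ratio at least $2v_1(n,v_0)>0$. Suppose that $D$ is large and that $r(x)/\sqrt t-\rho$ is large in terms of $D$. By (P1) and \eqref{ric}, the balls $B_t(x,D\sqrt t)$ and $B_0(x,D\sqrt t)$ are Gromov--Hausdorff close relative to their radius, and $\Ric(g(t))\geq-(D^2t)^{-1}$ on the double of the first ball. By (P5),
\begin{equation}\label{vol}
\Vol_tB_t(x,D\sqrt t)\geq v_1(D\sqrt t)^n .
\end{equation}
Here $v_1$ does not depend on $\a_0$.

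We claim that $\rho\leq C(n,v_0)$ for a suitable $\a_0$. Suppose that $\rho_j\to\infty$ along a sequence of examples. After parabolic rescaling there are points $x_j$ with $r(x_j)\geq\rho_j-1$ and $|\Rm|(x_j,1)\geq\a_0$. For each $t<1$ we have $r(x_j)/\sqrt t-\rho_j\to\infty$. So the flows based at $x_j$ converge on $(0,1)$ to a complete weakly PIC flow with $|\Rm|\leq\a_0/t$ and $\Ric\geq0$. By \eqref{vol}, its asymptotic volume ratio is at least $v_1$.

By \eqref{sol} and the soliton equation, the functions $2(u-\frac14r(x_j)^2)/r(x_j)$ converge to a time-independent function with unit gradient and zero Hessian. The limit flow therefore splits off a line, and the other factor is weakly PIC1. By (P3), the limit satisfies $|\Rm|\leq\a_1(n,v_0)/t$.

Now apply (P4) to the $j$-th flow, starting at a time $1-\eta$ with $\eta=\eta(n,v_0)$ small. For large $j$ this gives $|\Rm|(x_j,1)\leq\a_2(n,v_0)$, where $\a_2$ does not depend on $\a_0$. Choosing $\a_0=2\a_2$ gives a contradiction and proves the claim.

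Statements (ii) and (iv) now follow from \eqref{ric}, \eqref{vol} and volume comparison. Since $\Delta u>0$, we have $u\leq Ct$ on $\{r\leq L\sqrt t\}$. So $t^2\sc\leq u$ gives $|\Rm|\leq C/t$ there, and (i) follows from \eqref{sol}.

By Lemma~\ref{depth}, \eqref{ric} and $\diam\gamma\leq\pi$, we have $\diam_t\{r\leq\lambda\}\leq C\lambda$ for $\lambda\geq L\sqrt t$. Given a cone geodesic, replace the part between its first and last points in $\{r\leq\lambda\}$ by a $g(t)$-geodesic, and apply \eqref{ric} to the rest. This proves the upper bound in (iii).

For the lower bound, note that $g(s)$ converges uniformly to the cone metric on $\{r\geq\eta\}$ for each $\eta>0$. A curve from $x$ to $y$ either stays in this set or meets $\{r\leq\eta\}$. So $\liminf_{s\downarrow0}d_s\geq d_0$, and (P1) applies.
\end{proof}

\begin{thm}\label{rough}
Let $(\Sigma_j^{n-1},\gamma_j)$, $n\geq4$, be closed and simply connected, with $\Rm_{\gamma_j}-\I\in\C_{PIC1}$ and $\Vol(\gamma_j)\geq v_0>0$. Suppose that a finite group $\Gamma$ acts isometrically on each of them, and that they converge equivariantly to $Y$ in the Gromov--Hausdorff sense. Then there are $(N,g(t),u,\Psi)$ satisfying (a)--(g) of Theorem~\ref{main}, with $N$ diffeomorphic to $\R^n$ and $\a=\a(n,v_0)$.
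\end{thm}
\begin{proof}
Replace $\gamma_j$ by $(1-j^{-1})\gamma_j$, and let $(N_j,g_j(t),u_j,\Psi_j)$ be given by Proposition~\ref{smooth}. Choose base points with $r=L$. By Proposition~\ref{uniform}, a subsequence converges smoothly and equivariantly to a complete flow $(N,g(t),u)$ satisfying (a), (b) and (f).

For $s\leq1$ we have $d_0\leq d_s+C\sqrt s\leq s^{-C}d_1+C\sqrt s$. So the maps $\Psi_j$ are equicontinuous, and by (iii) they are uniformly proper. They subconverge to a proper equivariant surjection $\Psi:N\to C(Y)$, and (i)--(iii) pass to the limit. This gives (e) and (g). Taking $\lambda=t^{1/4}$ in (iii) gives (d).

Suppose $\Psi(x)=\Psi(y)\neq o$. Then $d_s(x,y)\to0$. For small $s$, the minimising $g(s)$-geodesics from $x$ to $y$ stay in $\{r\geq r(x)/2\}$. By (ii) there is $t_0>0$ such that $g(t_0)\leq2g(s)$ on this set for all $s\leq t_0$. Hence $x=y$. Since $\Psi$ is proper, (c) follows.

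Finally, the functions $u_j(\cdot,1)$ and $u(\cdot,1)$ are proper. By \eqref{sol} they have no critical values above a uniform constant $C$. The sublevel sets $\{u_j(\cdot,1)\leq2C\}$ have bounded diameter, so for large $j$ they are diffeomorphic to $\{u(\cdot,1)\leq2C\}$. Thus $N$ is diffeomorphic to $N_j$, and so to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\Sigma,\gamma(s))$ be given by Proposition~\ref{link}. By (P1), $X$ is homeomorphic to $\Sigma$, which is a spherical space form by \cite{Ha,Br}. Lift the flow to the universal cover $\tilde\Sigma$. By (P1) again, $(\tilde\Sigma,\gamma(s))$ converges $\Gamma$-equivariantly to $Y$ as $s\downarrow0$. Theorem~\ref{rough} now gives (a)--(g). As in \cite[Remark 1.4]{CLP}, (b) and (f) imply that $g(t)$ is the self-similar flow of the soliton $(N,g(1),u(\cdot,1))$.

Suppose that (C) holds for $\ell_1$, so that $\Rm_{\gamma(s)}-\I\in\C_{PIC2}$. By \cite[Theorem 1.3]{CLL}, the cone over such a metric on the sphere is the asymptotic cone of a weakly PIC2 expanding gradient soliton. By (P5), (P3) and (P1), the associated flows have asymptotic volume ratio bounded below, $|\Rm|\leq\a/t$ and $d_0-C\sqrt t\leq d_t\leq d_0$, uniformly in $s$. Letting $s\downarrow0$, we obtain a weakly PIC2 flow $(N,g(t))$ with the same bounds and an isometry $\Psi:(N,d_0)\to C(Y)$.

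Such a flow admits a solution of $\Box u=-\frac n2$ with $\T=0$ and initial value $\frac14d_c^2(o,\Psi(\cdot))$, by \cite[Theorem 6.1]{CLP} (subtract $nt/2$ from the function constructed there). Since $\partial_tu=t\sc$, (e) holds after enlarging $\a$. Thus $u(\cdot,1)$ is proper and strictly convex, and $N$ is diffeomorphic to $\R^n$. By \cite[Theorem 1.1]{FLS}, for a complete flow with $\sec\geq0$ and $|\Rm|\leq\a/t$, every isometry of $(N,d_0)$ is an isometry of each $g(t)$. So $\Gamma$ preserves $g(t)$, and it preserves $u$ because $\partial_tu=t\sc$.
\end{proof}

\end{document}
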